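\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{informal}{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{REV}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}
\title{A Short Proof of the Economic Efficiency of the\\ Combinatorial Clock Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The combinatorial clock auction (CCA) is a leading mechanism for selling spectrum. Bousquet, Cai, Hunkenschr\"oder and Vetta analysed it with price increments proportional to demand, for $m$ items and $n$ truthful bidders who each demand at most $\C$ items. They showed that either its revenue is an $\Omega\big(\frac{1}{\C^2\log n\log^2 m}\big)$-fraction of the optimal welfare, or its welfare is an $\Omega\big(\frac{1}{\log n}\big)$-fraction of it.

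We give a short, self-contained proof of their theorem. The price of a bid essentially counts the earlier bids that overlap it. This observation yields one inequality between prices and revenue, and the theorem follows by summing that inequality over the rounds that are powers of two. The argument also improves the two fractions, to $\Omega\big(\frac{1}{\C\log m}\big)$ and $\frac14$ respectively.
\end{abstract}

\section{Introduction}

Spectrum licences are often worth more together than apart. For this reason the combinatorial clock auction of Porter et al.~\cite{PRRS} lets bidders bid on packages. Item prices rise in rounds, each bidder names her favourite package in each round, and the seller finally accepts the most lucrative compatible collection of bids from the whole history. The seller thus maximizes revenue, and it is not evident that much social welfare results.

Bousquet, Cai, Hunkenschr\"oder and Vetta~\cite{BCHV} proved that it does, when each price rises in proportion to demand and the stopping rule of~\cite{PRRS} is used. Write $\Opt$ for the optimal welfare, and $\Rev$ and $\SW$ for the revenue and the welfare of the CCA. For bidders who demand at most $\C$ items, their main result~\cite[Theorem~7]{BCHV} is that
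\begin{equation}\label{eq:old}
\Rev\ \ge\ \frac{\Opt}{480\,\C^2\log n\log^2 m}
\qquad\text{or}\qquad
\SW\ \ge\ \frac{\Opt}{24\log n}.
\end{equation}
Here and throughout, logarithms are to base two and $n,m\ge2$. The purpose of this paper is to give a simpler proof of~\eqref{eq:old}. The proof in fact strengthens both alternatives.

\begin{informal}
With demands of cardinality at most $\C$, the CCA collects revenue $\Omega\big(\frac{\Opt}{\C\log m}\big)$ or attains a quarter of the optimal welfare.
\end{informal}

No winner pays more than her value, so this bounds the \emph{welfare ratio}, which is the worst case of $\Opt/\SW$.

\begin{informal}
With demands of cardinality at most $\C$, the CCA has welfare ratio $O(\C\log m)$, however many bidders take part.
\end{informal}

The paper is arranged as follows. Section~\ref{sec:overview} compares the two proofs and discusses related work. Section~\ref{sec:cca} defines the auction, and Section~\ref{sec:main} proves the guarantee. Section~\ref{sec:examples}, which the proof does not use, explains why two conventions of the model are needed.

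\section{An Overview of the Two Proofs}\label{sec:overview}

\subsection{The Original Argument}
The proof in~\cite{BCHV} sorts the bidders into $O(\log n)$ value classes and keeps one class. It then builds a greedy allocation with a price threshold tuned to that class. If this allocation has low revenue, a \emph{time amplifying} lemma shows that most bidders who have high utility at time $t$ retain most of it at time $2t$. The lemma accounts separately for bids made by greedy winners, bids that meet their items, and the remaining bids, from which a second disjoint family is extracted. It is applied recursively to shrinking sets of bidders, with a case analysis on when the auction stops.

\subsection{The New Argument}
We keep three ideas from~\cite{BCHV}. Prices count bids. A bidder's utility can fall only if all of her earlier bundles have become costly. And time can double only $O(\log m)$ times within the range that matters. Fact~\ref{fact:welfare} below is also theirs.

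The new ingredient is Lemma~\ref{lem:prices}, an inequality that bounds the whole price vector in terms of the revenue. It holds in every round and does not refer to the valuations. It therefore controls the utility lost by all bidders at once, and the losses can simply be added up. The value classes, the tuned greedy allocation, the recursion and the case analysis on termination are no longer needed.

The remaining tools are standard, and we prove what we use. Lemma~\ref{lem:prices} applies greedy colouring (see Szekeres and Wilf~\cite{SW}) and greedy selection of an independent set to a graph whose vertices have few earlier neighbours. The last step is a dual fitting argument for the usual linear relaxation of the allocation problem (see~\cite{BM}).

\subsection{Related Work}
For gross substitutes, the efficiency of ascending auctions with item bids goes back to Kelso and Crawford~\cite{KC} and Milgrom~\cite{Mil}. Bousquet, Cai and Vetta~\cite{BCV} give approximate guarantees for such auctions under bounded complementarities. Bichler, Shabalin and Ziegler~\cite{BSZ} study the inefficiency of the original CCA and propose an efficient extension of it. The recent tight bounds of Afshinmehr et al.~\cite{AAA} concern clock auctions with single-parameter bidders and personalized prices, which is a different model. We know of no earlier proof of~\eqref{eq:old} other than the one in~\cite{BCHV}.

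That paper also states a lower bound of $\Omega(\C\log m/\log\log m)$ on the welfare ratio, which is within a factor $O(\log\log m)$ of our upper bound. Its instances are presented with values on the scale of the price increment. We have not re-examined them under the normalization below, and we make no claim of tightness.

\section{The Combinatorial Clock Auction}\label{sec:cca}

We work in the model of~\cite{BCHV}. There are $n$ bidders and a set $M$ of $m$ items. Bidder $i$ has a value $v_i(S)\ge0$ for each $S\subseteq M$, with $v_i(\emptyset)=0$. As in~\cite{BCHV}, the price increment is scaled to $1$ and all values are multiples of an integer $W\ge n^3m^2$. For a vector $p$ indexed by the items, we write $p(S)=\sum_{j\in S}p_j$. At prices $p$, bidder $i$ bids on a set that maximizes $v_i(S)-p(S)$ if the maximum is positive, and otherwise she does not bid.

We assume that, whatever the prices, bidders bid only on sets of cardinality at most $\C$, where without loss of generality $1\le\C\le m$. There is then a welfare-maximizing allocation $(R_1,\dots,R_n)$ with
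\[
|R_i|\le\C\qquad\text{for every } i.
\]
Indeed, take any optimal allocation, and offer bidder $i$ her bundle for free and all other items at prohibitive prices. Her response, possibly empty, is a subset of that bundle with at most $\C$ items and no less value.

Two bids \emph{conflict} if they have the same bidder or share an item. A set of bids is \emph{feasible} if no two of its members conflict.

\medskip
\noindent\textbf{Procedure 1 (The CCA).} Start from $p^0=0$. In round $t=0,1,2,\dots$:
\begin{enumerate}
\item Each bidder $i$ responds to the prices $p^t$. If she bids on $S_i^t$, the bid is recorded with price $p^t(S_i^t)$.
\item For each item $j$, set $p_j^{t+1}=p_j^t+|\{i: j\in S_i^t\}|$.
\item If the bids of round $t$ are pairwise disjoint, select a feasible set of maximum total price among all bids recorded so far. If no selected bid shares an item with another bidder's bid of round $t$, then stop and accept the selected bids at their recorded prices.
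\end{enumerate}
Ties in Step~3 are resolved in favour of an inclusion-maximal feasible set. This matters only for bids of price zero, and it is implicit in~\cite[Fact~3]{BCHV}.

A round without bids ends the auction, and every bid raises some price, so there is a final round $T$. We regard all later rounds as having no bids. Then, for every $t\ge0$,
\[
p_j^t=\text{the number of bids containing $j$ that are made before round $t$.}
\]
Let $u_i^t=\max_S\big(v_i(S)-p^t(S)\big)$ be the \emph{utility} of bidder $i$ in round $t$. It is non-negative, and it is non-increasing in $t$ because prices never fall.

We need two elementary facts. The first is what the stopping rule provides.

\begin{fact}\label{fact:welfare}
$\SW\ge\sum_i u_i^T$.
\end{fact}
\begin{proof}
If $u_i^T>0$, then $i$ bids in round $T$, on a set disjoint from everything the other bidders win. By maximality one of her bids is accepted, say that of round $s\le T$. Its value is at least $u_i^s\ge u_i^T$.
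\end{proof}

List all the bids chronologically, in any order within a round. Let $a$ be a bid on the set $S_a$. For $j\in S_a$, the \emph{rank} $r_j(a)\in\{1,2,\dots\}$ is the position of $a$ among the bids containing $j$. Put
\[
w(a)=\sum_{j\in S_a}r_j(a)
\qquad\text{and}\qquad
\rho=\Rev+nm.
\]
We call $w(a)$ the \emph{weight} of $a$. It is the price of $a$, corrected for the bids of the same round.

\begin{fact}\label{fact:weight}
Every feasible set of bids has total weight at most $\rho$. Moreover, no item price ever exceeds $\rho$, and all bids are made before round $m\rho$.
\end{fact}
\begin{proof}
A bid $a$ of round $s$ has $r_j(a)\le p_j^s+n$. A feasible set has total price at most $\Rev$ and uses each item at most once, which gives the first claim. A positive item price is the rank of some bid, and that bid is feasible by itself, so the price is at most $\rho$. Hence there are at most $m\rho$ bids in all, and each round before the final one contains a bid.
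\end{proof}

\section{Social Welfare Guarantees for the CCA}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that bidders demand at most $\C$ items. Then
\[
\Rev\ \ge\ \frac{\Opt}{366\,\C\log m}
\qquad\text{or}\qquad
\SW\ \ge\ \frac{\Opt}{4}.
\]
In particular, the welfare ratio is at most $366\,\C\log m$.
\end{theorem}

As $\C$, $\log n$ and $\log m$ are all at least $1$, this implies~\eqref{eq:old}, constants included. The case $\C=1$ covers unit-demand bidders.

\subsection{Bounds on Prices and Utilities}

The idea of the key lemma is that a bid has few conflicts with earlier bids unless its weight is large. Light bids can therefore be split into a few feasible sets, while a heavy bid pays for all the earlier bids that it excludes.

\begin{lemma}[Price Bound]\label{lem:prices}
For every integer $t\ge1$,
\[
\sum_j p_j^t\cdot\min(\C p_j^t,\,t)\ \le\ 8\,\C\rho\, t .
\]
\end{lemma}
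\begin{proof}
Consider only the bids made before round $t$. Such a bid $a$ is preceded by at most $t-1$ bids of the same bidder and, for each $j\in S_a$, by $r_j(a)-1$ bids containing $j$. So \emph{$a$ conflicts with fewer than $t+w(a)$ earlier bids}. Call $a$ \emph{light} if $w(a)\le t$, and \emph{heavy} otherwise.

Colour the light bids in list order, giving each a colour not used on any earlier bid that conflicts with it. Then $2t$ colours suffice. Each colour class is feasible, so by Fact~\ref{fact:weight} the light bids have total weight at most $2t\rho$.

Next, repeatedly pick the last remaining heavy bid $a$, and delete it together with the remaining heavy bids that conflict with it. This step deletes at most $t+w(a)\le2w(a)$ bids. The picked bids form a feasible set, so by Fact~\ref{fact:weight} there are at most $2\rho$ heavy bids. Together, the two bounds give
\[
\sum_a\min(w(a),t)\ \le\ 4t\rho .
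\]

Finally, the ranks on item $j$ are $1,\dots,p_j^t$, and $\min(\C r,t)\ge\frac rp\min(\C p,t)$ for $1\le r\le p$. Using also $|S_a|\le\C$, we obtain
\[
\frac12\sum_j p_j^t\min(\C p_j^t,t)
\ \le\ \sum_a\sum_{j\in S_a}\min(\C r_j(a),t)
\ \le\ \sum_a\C\min(w(a),t)
\ \le\ 4\,\C\rho\,t. \qedhere
\]
\end{proof}

We use the Price Bound to control the prices of expensive items, and the utility that a bidder loses while time doubles. Define
\[
e_j^t=\begin{cases}p_j^t&\text{if } p_j^t>t/\C,\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad
d_i^t=\min\big(u_i^t-u_i^{2t},\ 2t\big).
\]

\begin{lemma}\label{lem:loss}
For every integer $t\ge1$, we have $\sum_j e_j^t\le8\,\C\rho$ and $\sum_i d_i^t\le16\,\C\rho$.
\end{lemma}
\begin{proof}
The first bound follows from Lemma~\ref{lem:prices}, since $t\,e_j^t\le p_j^t\min(\C p_j^t,t)$.

For the second, suppose that $d_i^t>0$. Then $u_i^t>0$. Also $t\le T$, since $p^{2t}\ne p^t$. Thus $i$ bids in every round $s<t$, and $v_i(S_i^s)\ge u_i^s\ge u_i^t$. Consequently $u_i^{2t}\ge u_i^t-p^{2t}(S_i^s)$, and so
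\[
d_i^t\ \le\ \min\big(p^{2t}(S_i^s),2t\big)\ \le\ \sum_{j\in S_i^s}\min(p_j^{2t},2t).
\]
Sum this over the $t$ rounds $s<t$ and over all such bidders. Item $j$ occurs at most $p_j^t\le p_j^{2t}$ times, so Lemma~\ref{lem:prices} at time $2t$ gives
\[
t\sum_i d_i^t\ \le\ \sum_j p_j^{2t}\min(p_j^{2t},2t)\ \le\ 16\,\C\rho\,t. \qedhere
\]
\end{proof}

\subsection{An Upper Bound on the Welfare Ratio}

In any round, $v_i(R_i)$ is at most the utility of $i$ plus the price of $R_i$. We apply this in a round chosen just late enough that the cap in $d_i^t$ is never reached again. The utility is then covered by her later losses and her final utility. The price is covered by the expensive items, up to an error of at most the round number.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $t$ a \emph{checkpoint} if it is a power of two and $t\ge\rho/m$. Checkpoints are integers, as $\rho/m\ge n$. By Fact~\ref{fact:weight} and $\C\le m$, all the $d_i^t$ and $e_j^t$ vanish for $t\ge m\rho$. There are at most $2\log m+1\le3\log m$ checkpoints below $m\rho$. With sums taken over all checkpoints, put
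\[
D_i=u_i^T+\sum_t d_i^t
\qquad\text{and}\qquad
E_j=\sum_t e_j^t .
\]
Fact~\ref{fact:welfare} and Lemma~\ref{lem:loss} give
\begin{equation}\label{eq:totals}
\sum_i D_i\le\SW+48\,\C\rho\log m
\qquad\text{and}\qquad
\sum_j E_j\le24\,\C\rho\log m .
\end{equation}

Fix a bidder $i$, and let $\tau$ be the least checkpoint with $2\tau>D_i$. Either $\tau$ is the first checkpoint, so that $\tau<2\rho/m$, or minimality gives $\tau\le D_i$. At each checkpoint $t\ge\tau$ we have $d_i^t\le D_i<2t$, and hence $d_i^t=u_i^t-u_i^{2t}$. Telescoping from $\tau$ to a checkpoint beyond $T$ shows that $u_i^\tau\le D_i$. Since $p_j^\tau\le\tau/\C+E_j$ and $|R_i|\le\C$, it follows that
\[
v_i(R_i)\ \le\ u_i^\tau+p^\tau(R_i)\ \le\ D_i+\tau+E(R_i)\ \le\ 2D_i+\frac{2\rho}{m}+E(R_i).
\]
The sets $R_i$ are disjoint, so at most $m$ of them are non-empty. Summing over these and using~\eqref{eq:totals},
\begin{equation}\label{eq:main}
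\Opt\ \le\ 2\,\SW+122\,\C\rho\log m .
\end{equation}

It remains to replace $\rho$ by $\Rev$. Suppose that $\SW<\Opt/4$. Then $\Opt$ is positive, so $\Opt\ge W\ge n^3m^2$. By Facts~\ref{fact:welfare} and~\ref{fact:weight},
\[
\Opt\ \le\ \sum_i\big(u_i^T+p^T(R_i)\big)\ \le\ \SW+m\rho ,
\]
and therefore $\rho\ge\frac34n^3m\ge3nm$. With~\eqref{eq:main}, this yields
\[
\Rev\ =\ \rho-nm\ \ge\ \frac23\,\rho\ \ge\ \frac23\cdot\frac{\Opt}{244\,\C\log m}\ =\ \frac{\Opt}{366\,\C\log m}.
\]
Every bid is worth more to its bidder than its price, so $\SW\ge\Rev$, and the bound on the welfare ratio follows.
\end{proof}

\section{The Importance of the Tie-Breaking Rule and the Demand Bound}\label{sec:examples}

Section~\ref{sec:cca} made two conventions explicit. Both are used in~\cite{BCHV}, and~\eqref{eq:old} would be false without either of them.

The first is that the selected set of bids is maximal. Suppose that each bidder wants a single item of her own. The bids of round $0$ are then disjoint and have price zero. Without the convention, the auction could stop at once and accept nothing.

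The second is that $\C$ bounds demand at all prices, and not merely at the prices that arise in one run. Beyond the sizes of the submitted bids, we used this only to obtain $|R_i|\le\C$. The proof of~\cite[Theorem~7]{BCHV} uses the same property in its Case~(2), where the price of an optimal bundle is compared with $\C$ times a per-item threshold.

\begin{lemma}
For every integer $K\ge2$, there is a run of the CCA with $n=K^2+K$ and $m=K^3+1$ in which every submitted bid is a singleton and $\SW\le3\,\Opt/K$.
\end{lemma}
\begin{proof}
Take a special item $0$ and disjoint sets $G_1,\dots,G_K$, each made up of $K$ blocks of $K$ items. Each block has one unit-demand bidder, who values each of its items at $W$ and all other items at zero. There are also $K$ large bidders. Large bidder $i$ values a set at $2K^2W$ if it contains item $0$, at $K^2W$ if it contains $G_i$ but not item $0$, and at zero otherwise. All bidders break ties in favour of smaller sets.

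By induction, in each round $t<KW$ both item $0$ and the set $G_i$ cost $Kt$, the large bidders bid on $\{0\}$, and each unit-demand bidder bids on a cheapest item of her block. In round $KW$ every item other than $0$ costs $W$. From then on only the large bidders bid, on $\{0\}$, until they all drop out. Hence $\SW\le2K^2W+K^2W$. On the other hand, giving each $G_i$ to large bidder $i$ shows that $\Opt\ge K^3W$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AAA}
M.~Afshinmehr, J.~Ascher, A.~Ashuri, V.~Gkatzelis, P.~Mahmoudkhan, A.~Rubinstein and D.~Schoepflin.
Tight approximation bounds for clock auctions. arXiv:2612.15114, 2026.

\bibitem{BSZ}
M.~Bichler, P.~Shabalin and G.~Ziegler.
Efficiency with linear prices? A game-theoretical and computational analysis of the combinatorial clock auction.
\emph{Information Systems Research}, 24(2):394--417, 2013.

\bibitem{BM}
S.~Bikhchandani and J.~Mamer.
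Competitive equilibrium in an exchange economy with indivisibilities.
\emph{Journal of Economic Theory}, 74(2):385--413, 1997.

\bibitem{BCHV}
N.~Bousquet, Y.~Cai, C.~Hunkenschr\"oder and A.~Vetta.
On the economic efficiency of the combinatorial clock auction.
\emph{Proceedings of SODA}, 1407--1423, 2016. Statement numbers refer to arXiv:1507.06495.

\bibitem{BCV}
N.~Bousquet, Y.~Cai and A.~Vetta.
Welfare and rationality guarantees for the simultaneous multiple-round ascending auction. arXiv:1510.00295, 2015.

\bibitem{KC}
A.~Kelso and V.~Crawford.
Job matching, coalition formation, and gross substitutes.
\emph{Econometrica}, 50(6):1483--1504, 1982.

\bibitem{Mil}
P.~Milgrom.
Putting auction theory to work: the simultaneous ascending auction.
\emph{Journal of Political Economy}, 108(2):245--272, 2000.

\bibitem{PRRS}
D.~Porter, S.~Rassenti, A.~Roopnarine and V.~Smith.
Combinatorial auction design.
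\emph{Proceedings of the National Academy of Sciences}, 100(19):11153--11157, 2003.

\bibitem{SW}
G.~Szekeres and H.~Wilf.
An inequality for the chromatic number of a graph.
\emph{Journal of Combinatorial Theory}, 4(1):1--3, 1968.

\end{thebibliography}
\end{document}
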